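\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\langle \Gamma(V_1),\Gamma(V_2)\rangle}

\begin{document}

\title[Homotopy motions and doubles of handlebodies]
{Homotopy motions of Heegaard surfaces and doubles of handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30, Secondary 57K20}

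\begin{abstract}
We give a short proof of a theorem of Koda and Sakuma: if a Heegaard splitting comes from an open book of a $3$-manifold with an aspherical prime summand, then some mapping class of the Heegaard surface is realized by a homotopy in the manifold but by no sequence of homotopies in the two handlebodies. The proof computes the degree of one map from the double of a handlebody, and it needs only elementary algebraic topology.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Homotopy motions of a Heegaard surface}

Let $M=V_1\cup_\Sigma V_2$ be a Heegaard splitting of a closed, connected, orientable $3$-manifold, and write $j:\Sigma\to M$ for the inclusion. Following Koda and Sakuma \cite{KS}, a \emph{homotopy motion} of $\Sigma$ is a homotopy that starts at $j$ and stops at a homeomorphism onto $\Sigma$. The homeomorphisms reached in this way make up the subgroup
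\[
\Gamma(M,\Sigma)=\{[f]\in\MCG(\Sigma)\mid j\circ f\simeq j\}
\]
of the mapping class group, in which we include the orientation-reversing classes. The motions that stay inside $V_i$ give a smaller group, namely
\[
\Gamma(V_i)=\ker\bigl(\MCG(V_i)\to\Out(\pi_1(V_i))\bigr),
\]
viewed in $\MCG(\Sigma)$ by restriction to the boundary.

\subsection{Motivation}

Minsky \cite[Question 5.4]{Gordon} asked when the group $\GG$ produces, from the meridians of $V_1$ and $V_2$, all essential simple loops on $\Sigma$ that are null-homotopic in $M$. This group was then studied by Ohshika and Sakuma \cite{OS}. The larger group $\Gamma(M,\Sigma)$ also preserves the homotopy class in $M$ of every loop, and so one wants to compare the two.

\begin{question}[{\cite[Question 0.3(1)]{KS}}]
For which splittings do $\Gamma(V_1)$ and $\Gamma(V_2)$ generate $\Gamma(M,\Sigma)$?
\end{question}

They do so for every splitting of $S^3$ and for the minimal genus splitting of $\#_g(S^2\times S^1)$; see \cite[Section 5]{KS}.

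\subsection{Main results}

The main theorem of Koda and Sakuma gives a large family of splittings for which they do not. Our aim is a simpler proof of it.

\begin{citingtheorem}[Theorem \ref{thm:main} {\cite[Theorem 8.1]{KS}}]
Suppose that the splitting $M=V_1\cup_\Sigma V_2$ is induced from an open book decomposition and that some prime summand of $M$ is aspherical. Then $\GG$ is a proper subgroup of $\Gamma(M,\Sigma)$.
\end{citingtheorem}

The only earlier proof we know is the original one. It attaches a pair of degrees to each homotopy motion, and then shows that the pair depends only on the final mapping class. That step amounts to proving that every map $\Sigma\times S^1\to M$ extending $j$ has degree zero. In \cite{KS} this is done by computing the fundamental group of the space of maps from $\Sigma$ to an aspherical $3$-manifold, applying the Seifert fibered space theorem of Gabai \cite{Gabai} and Casson--Jungreis \cite{CJ}, and passing to connected sums by Haken's theorem \cite{Haken}.

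We use none of these results, and we define no invariant. Turning the open book halfway gives an element of $\Gamma(M,\Sigma)$ that carries $V_1$ to $V_2$. If it lay in $\GG$, we could cap off the resulting homotopy with a handlebody at each end, and obtain a map of odd degree from the double of $V_1$ to $M$. But every map from this double to an aspherical manifold factors through $V_1$ up to homotopy, and so has degree zero.

The ingredients have the following origins. The half rotation is the element used in \cite[Section 6]{KS}, where Baker is credited with pointing out the role of book rotations; see also Johnson--Rubinstein \cite{JR}. The parity count in Lemma \ref{lem:odd} is the mod $2$ form of \cite[Lemma 8.8(1) and Corollary 8.9]{KS}. Lemma \ref{lem:double} is the familiar fact that $\#_g(S^2\times S^1)$ is not essential in the sense of Gromov \cite{Gromov}, and pinching onto an aspherical summand is equally standard; compare Kotschick--Neofytidis \cite[Theorem 3]{KN}. What is new is the use of the double of a handlebody in place of $\Sigma\times S^1$.

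\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and recalls the half rotation. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:further}, which the proof does not need, extends the theorem to manifolds with a summand whose fundamental group has even order, and recovers the statement about $\Sigma\times S^1$ mentioned above.

\section{The groups $\Gamma(V_i)$ and the half book rotation}
\label{sec:prelim}

Homology has coefficients in $\ZZ/2$ unless others are specified. The fundamental class of a compact $n$-manifold $W$ is written $[W]\in H_n(W,\partial W)$; it is represented by the sum of the $n$-simplices of a triangulation. A handlebody $V$ is homotopy equivalent to a graph, so it is aspherical and $H_3(V)=0$.

We use one textbook fact about aspherical spaces. It is \cite[Proposition 1B.9]{Hatcher}, combined with a change of base point.

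\begin{proposition}
\label{prop:aspherical}
Two maps from a connected CW complex to an aspherical CW complex are homotopic if they induce the same homomorphism of fundamental groups, up to conjugation.
\end{proposition}

In particular, a homeomorphism of $V_i$ that induces the trivial outer automorphism of $\pi_1(V_i)$ is homotopic to the identity. Restricting the homotopy to $\Sigma$, we get:
\begin{equation}
\label{eq:inside}
\text{if $[g]\in\Gamma(V_i)$, then $g:\Sigma\to\Sigma\subset V_i$ is homotopic in $V_i$ to the inclusion.}
\end{equation}
Hence $\GG\subset\Gamma(M,\Sigma)$.

Next, consider an open book decomposition of $M$ with page $F$ and monodromy $\varphi$. It presents $M$ as the quotient of $F\times\RR$ by the identifications
\[
(x,s)\sim(\varphi(x),s+1)\quad(x\in F),\qquad
(y,s)\sim(y,0)\quad(y\in\partial F).
\]
In the \emph{induced} Heegaard splitting, $V_1$ and $V_2$ are the images of $F\times[0,1/2]$ and $F\times[1/2,1]$. Translation in $s$ descends to a flow $r_t[x,s]=[x,s+t]$ on $M$. The homeomorphism $r_{1/2}$ interchanges $V_1$ and $V_2$, so it preserves $\Sigma$. The \emph{half book rotation} $\{r_{t/2}|_\Sigma\}_{0\le t\le1}$ is a homotopy motion, and therefore
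\begin{equation}
\label{eq:half}
[\,r_{1/2}|_\Sigma\,]\in\Gamma(M,\Sigma).
\end{equation}

\section{The subgroup $\GG$ does not exchange the handlebodies}
\label{sec:proof}

In this section we prove the theorem of Koda and Sakuma.

\begin{theorem}
\label{thm:main}
Suppose that the splitting $M=V_1\cup_\Sigma V_2$ is induced from an open book decomposition and that some prime summand of $M$ is aspherical. Then $\GG$ is a proper subgroup of $\Gamma(M,\Sigma)$.
\end{theorem}

We need two lemmas on the double $DV$ of a handlebody $V$, the closed $3$-manifold obtained by gluing two copies of $V$ by the identity of $\partial V$.

\begin{lemma}
\label{lem:double}
Every map $\psi$ from $DV$ to an aspherical CW complex induces the zero map on third homology, with any coefficients.
\end{lemma}

\begin{proof}
Regard $V$ as one half of $DV$, and let $p:DV\to V$ fold the other half onto it. Since $\pi_1(\partial V)$ surjects onto the fundamental group of each half, van Kampen's theorem shows that $\pi_1(V)\to\pi_1(DV)$ is onto. The maps $\psi$ and $\psi|_V\circ p$ agree on $V$, so they agree on $\pi_1(DV)$, and they are homotopic by Proposition \ref{prop:aspherical}. The second map factors through $V$, whose third homology vanishes.
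\end{proof}

\begin{lemma}
\label{lem:odd}
Let $M=V_1\cup_\Sigma V_2$ be any Heegaard splitting. If there is a homeomorphism $r:V_1\to V_2$ with $[\,r|_\Sigma\,]\in\GG$, then there is a map $\phi:DV_1\to M$ with $\phi_*[DV_1]=[M]$.
\end{lemma}

\begin{proof}
After changing one factor by an isotopy, we can write $r|_\Sigma=g_n\circ\dots\circ g_1$, where $[g_k]\in\Gamma(W_k)$ and each $W_k$ is $V_1$ or $V_2$. Put $f_0=\id_\Sigma$ and $f_k=g_k\circ f_{k-1}$, so that $f_n=r|_\Sigma$. Precomposing the homotopy \eqref{eq:inside} for $g_k$ with $f_{k-1}$ gives a homotopy
\[
h_k:\Sigma\times[k-1,k]\to W_k
\]
from $f_{k-1}$ to $f_k$. Inserting a product region between the halves of the double, we write
\[
DV_1=V^-\cup(\Sigma\times[0,n])\cup V^+,
\]
where $V^-$ and $V^+$ are copies of $V_1$, attached by the identity to $\Sigma\times\{0\}$ and $\Sigma\times\{n\}$. Let $\phi$ be the inclusion of $V_1$ on $V^-$, the map $h_k$ on $\Sigma\times[k-1,k]$, and the map $r$ on $V^+$. These definitions agree on the overlaps.

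The boundary of each of these $n+2$ pieces is mapped into $\Sigma$. Thus the image of $\phi_*[DV_1]$ in $H_3(M,\Sigma)$ is the sum of the images of their fundamental classes. The two end pieces contribute $[V_1]$ and $[V_2]$. The $k$-th middle piece contributes the image of the class
\[
c_k=(h_k)_*\bigl[\Sigma\times[k-1,k]\bigr]\in H_3(W_k,\Sigma),
\]
whose boundary in $H_2(\Sigma)$ is
\[
\partial c_k=(f_{k-1})_*[\Sigma]+(f_k)_*[\Sigma]=[\Sigma]+[\Sigma]=0.
\]
As $H_3(W_k)=0$, the map $\partial$ is injective, and so $c_k=0$. Hence $\phi_*[DV_1]$ and $[M]$ have the same image $[V_1]+[V_2]$ in $H_3(M,\Sigma)$. They are equal because $H_3(\Sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=N\# N'$ with $N$ aspherical, and let $q:M\to N$ collapse the punctured $N'$ to a point. Then $q_*[M]=[N]\ne0$. If the element \eqref{eq:half} of $\Gamma(M,\Sigma)$ belonged to $\GG$, then Lemma \ref{lem:odd}, applied to $r=r_{1/2}|_{V_1}$, would give a map $\phi:DV_1\to M$ with
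\[
(q\circ\phi)_*[DV_1]=q_*[M]\ne0.
\]
This contradicts Lemma \ref{lem:double}.
\end{proof}

\begin{remark}
\label{rem:general}
The open book served only to supply $r$. For an arbitrary splitting of a manifold with an aspherical prime summand, the same proof shows that no element of $\GG$ extends to a homeomorphism $V_1\to V_2$. Taking $r[x,s]=[x,1-s]$, we see that this also excludes the second element found in \cite{KS}, the end of the unilateral book rotation.
\end{remark}

\section{Further consequences of the two lemmas}
\label{sec:further}

We first weaken the assumption on the summand. When $M$ is prime, the next statement could also be deduced from \cite[Theorem 7.1(2)]{KS}, by reducing the invariant of that paper mod $2$.

\begin{theorem}
\label{thm:even}
Theorem \ref{thm:main} and Remark \ref{rem:general} remain true if the aspherical summand is replaced by a summand $N$ whose fundamental group is finite of even order.
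\end{theorem}

\begin{proof}
The universal cover of $N$ is a closed, simply connected $3$-manifold, so $\pi_2(N)=0$ by Poincar\'e duality and the Hurewicz theorem. We can therefore build an aspherical complex $K$ by attaching cells of dimension at least $4$ to $N$. Each $4$-cell is attached by a map $S^3\to N$, which lifts to the universal cover and so has even degree. Thus $\partial:H_4(K,N)\to H_3(N)$ is zero, and $[N]\neq0$ in $H_3(K)$. Now repeat the proof of Theorem \ref{thm:main}, with the composition $M\to N\subset K$ in place of $q$.
\end{proof}

One cannot replace ``of even order'' by ``nontrivial'' here.

\begin{example}
Let $F$ be an annulus and $\varphi$ the cube of the Dehn twist about its core. Then $\Sigma$ is a torus and $\pi_1(M)=\ZZ/3$. Identify $\MCG(\Sigma)$ with $\mathrm{GL}(2,\ZZ)$, using a basis of $H_1(\Sigma;\ZZ)$ in which the meridians of $V_1$ and $V_2$ are $m_1=(1,0)$ and $m_2=(1,3)$. The group $\Gamma(V_i)$ consists of the matrices that preserve $\ZZ m_i$ and act trivially on $\ZZ^2/\ZZ m_i$. Hence $\GG$ contains
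\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\quad\text{and}\quad
U=\begin{pmatrix}1&0\\3&1\end{pmatrix}
=\begin{pmatrix}-1&1\\0&1\end{pmatrix}
\begin{pmatrix}2&-1\\3&-2\end{pmatrix}T,
\]
the middle factor lying in $\Gamma(V_2)$ and the outer ones in $\Gamma(V_1)$.

An element $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma(M,\Sigma)$ acts trivially on $H_1(M;\ZZ)=\ZZ/3$, so $c\equiv0$ and $d\equiv1\pmod 3$; in particular $a\ne0$. If $c\ne0$, left multiplication by a power of $T$ makes $|a|\le|c|/2$, and then a power of $U$ replaces $c$ by an integer of absolute value at most $3|a|/2<|c|$. Repeating this, we reach $c=0$. Then $d=1$ and the matrix lies in $\Gamma(V_1)$. Thus $\GG=\Gamma(M,\Sigma)$ for this open book.
\end{example}

Finally, the result on which the original proof depends follows directly from Lemma \ref{lem:double}.

\begin{proposition}[{\cite[Theorem 7.2(1)]{KS}}]
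Let $\Sigma$ be a Heegaard surface of a manifold $M$ with an aspherical prime summand. If a map $\alpha:\Sigma\times S^1\to M$ sends $\Sigma\times\{0\}$ homeomorphically onto $\Sigma$, then $\deg\alpha=0$.
\end{proposition}

\begin{proof}
After reparametrizing $\Sigma$, we may view $\alpha$ as a homotopy $\Sigma\times[0,1]\to M$ from $j$ to $j$. Extend it to a map $\phi$ on $DV_1=V^-\cup(\Sigma\times[0,1])\cup V^+$ by the inclusion of $V_1$ on both end pieces. These pieces inherit opposite orientations from $DV_1$, so their contributions to the integral fundamental cycle cancel under $\phi$, and $\deg\phi=\pm\deg\alpha$. The collapsing map $q$ onto the aspherical summand has degree one, while $\deg(q\circ\phi)=0$ by Lemma \ref{lem:double} with integer coefficients. Hence $\deg\alpha=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJ}
A. Casson and D. Jungreis,
\emph{Convergence groups and Seifert fibered $3$-manifolds},
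Invent. Math. \textbf{118} (1994), 441--456.

\bibitem{Gabai}
D. Gabai,
\emph{Convergence groups are Fuchsian groups},
Ann. of Math. (2) \textbf{136} (1992), 447--510.

\bibitem{Gordon}
C. McA. Gordon (ed.),
\emph{Problems}, in: Workshop on Heegaard Splittings,
Geom. Topol. Monogr. \textbf{12} (2007), 401--411.

\bibitem{Gromov}
M. Gromov,
\emph{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{Haken}
W. Haken,
\emph{Some results on surfaces in $3$-manifolds},
in: Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{Hatcher}
A. Hatcher,
\emph{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{JR}
J. Johnson and H. Rubinstein,
\emph{Mapping class groups of Heegaard splittings},
J. Knot Theory Ramifications \textbf{22} (2013), 1350018.

\bibitem{KS}
Y. Koda and M. Sakuma,
\emph{Homotopy motions of surfaces in $3$-manifolds},
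Q. J. Math. \textbf{74} (2023), doi:10.1093/qmath/haac017.
Statement numbers refer to arXiv:2011.05766.

\bibitem{KN}
D. Kotschick and C. Neofytidis,
\emph{On three-manifolds dominated by circle bundles},
Math. Z. \textbf{274} (2013), 21--32.

\bibitem{OS}
K. Ohshika and M. Sakuma,
\emph{Subgroups of mapping class groups related to Heegaard splittings and bridge decompositions},
Geom. Dedicata \textbf{180} (2016), 117--134.

\end{thebibliography}

\end{document}
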